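\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbf M}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The maximal standardized increment of an arbitrary\\ random walk with zero mean and finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_k$ be a random walk whose steps have mean $0$ and variance $1$, and let
$$
\M_n=\max_{0\le i<j\le n}\frac{S_j-S_i}{\sqrt{j-i}}.
$$
With no further assumption, we prove that $\P[\M_n\le u]-e^{-n\Lambda(u)}\to0$ as $u\to\infty$, uniformly in $n$, for an explicit function $\Lambda$. This gives a necessary and sufficient condition for $\M_n$ to have a limit law. For a class of steps that contains all variables bounded from above, we evaluate $\Lambda$ and decide in every case whether a limit exists. In particular, we settle the conjecture of Kabluchko and Wang that convergence fails for lattice steps in their logarithmic case. It holds for all binomial steps with success probability below $1/2$, but it is false in general: at a non-degenerate maximum, convergence fails exactly when an explicit number is rational. We also obtain Gumbel limits for steps with tails of Gaussian type.
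\end{abstract}

\section{Introduction and statement of results}

\subsection{Introduction}
A common way to look for a stretch of elevated mean in a noisy record is to standardize the sum over every window and report the largest value. To calibrate this test, one needs the law of that value when the record is pure noise. We determine this law for long records, assuming only what is needed to standardize the noise.

Throughout, $X,X_1,X_2,\ldots$ are independent and identically distributed, with
\begin{equation}\label{eq:basic}
\E X=0,\qquad \E X^2=1.
\end{equation}
Put $S_0=0$, $S_k=X_1+\dots+X_k$ and $\bar F(x)=\P[X>x]$. The \emph{multiscale scan statistic} is
$$
\M_n=\max_{0\le i<j\le n}\frac{S_j-S_i}{\sqrt{j-i}}.
$$
For $t\ge0$ define, with the convention $\psi(0)=1$,
$$
\varphi(t)=\log\E e^{tX}\in[0,\infty],\qquad \psi(t)=\frac{2\varphi(t)}{t^2},\qquad m=\sup_{t\ge0}\psi(t)\in[1,\infty].
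$$
Note that $m<\infty$ if and only if $\E e^{cX_+^2}<\infty$ for some $c>0$, where $X_+=\max(X,0)$.

Under an exponential moment condition, Shao \cite{Shao} showed that $\M_n^2\sim2m\log n$ almost surely. For normal steps, a Gumbel limit was found by Siegmund and Venkatraman \cite{SV}; see also \cite{K}. Mikosch and Ra\v ckauskas \cite{MR} obtained a Fr\'echet limit for regularly varying steps.

The closest earlier work is that of Kabluchko and Wang \cite{KW}. Their Gumbel theorems require exponential moments on both sides, and require $\psi$ to have a single maximum which exceeds $\limsup_{t\to\infty}\psi(t)$. The maximum may be at $0$ (their superlogarithmic case) or at a positive point (their logarithmic case). In the second case $X$ must be non-lattice. For lattice $X$ they proved tightness and conjectured that convergence fails. They also showed that $\M_n$ coincides with the largest step, with probability tending to $1$, if $-\log\bar F(x)\sim Dx^\alpha$ with $1\le\alpha<2$. Later papers treat Gaussian noise \cite{SAC}, windows above a minimal size \cite{KMW}, other weightings of the scales \cite{KM}, and empirical distributions \cite{YZ}.

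Theorem \ref{th:main} below removes every hypothesis other than \eqref{eq:basic}. Theorem \ref{th:class} evaluates the resulting formula and answers the lattice question. Theorem \ref{th:tails} treats tails for which the supremum of $\psi$ may be approached at infinity.

\subsection{Arbitrary steps}
In the \emph{subgaussian case} $m<\infty$, which places no restriction on the left tail, put
\begin{equation}\label{eq:H}
H(t)=\exp\Big\{-\sum_{k=1}^\infty\frac1k\,\E\min\big(1,e^{tS_k-k\varphi(t)}\big)\Big\},\qquad t>0,
\end{equation}
and
\begin{equation}\label{eq:LA}
\Lambda(u)=\sum_{l=1}^\infty H^2\Big(\frac u{m\sqrt l}\Big)\,\P[S_l>u\sqrt l].
\end{equation}
At a positive maximizer of $\psi$, the value of $H$ is the Pickands-type constant of \cite{KW}. In the \emph{non-subgaussian case} $m=\infty$, put
\begin{equation}\label{eq:LB}
\Lambda(u)=\bar F(u)+\sum_{2\le l\le u^2}\P\Big[S_l>u\sqrt l,\ \max_{i\le l}X_i\le u,\ \min(X_1,X_l)>\frac u{2\sqrt l}\Big].
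\end{equation}

\begin{theorem}\label{th:main}
For every $X$ satisfying \eqref{eq:basic}, the function $\Lambda$ is eventually positive, tends to $0$, and satisfies
$$
\lim_{u\to\infty}\ \sup_{n\in\N}\big|\P[\M_n\le u]-e^{-n\Lambda(u)}\big|=0.
$$
\end{theorem}

We say that $\M_n$ \emph{has a limit law} if some affine normalization of $\M_n$, with positive scale, converges weakly to a non-degenerate distribution.

\begin{corollary}\label{cor}
There is a distribution function $F_0$ such that $1-F_0(u)\sim\Lambda(u)$ and
$$
\lim_{n\to\infty}\ \sup_{u\in\R}|\P[\M_n\le u]-F_0^n(u)|=0.
$$
Hence every limit law of $\M_n$ is of Gumbel or Fr\'echet type. The first occurs if and only if there is a positive function $a$ with $\Lambda(u+\tau a(u))/\Lambda(u)\to e^{-\tau}$ for all $\tau>0$. The second occurs if and only if $\Lambda$ varies regularly with a negative index.
\end{corollary}

\subsection{Maxima of $\psi$ at finite points and the lattice case}
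In this subsection we assume
\begin{equation}\label{eq:sep}
\limsup_{t\to\infty}\psi(t)<m.
\end{equation}
This implies $m<\infty$, and it holds whenever $X$ is bounded from above. Put
$$
I(s)=\sup_{t\ge0}(st-\varphi(t)),\qquad J(s)=\frac{I(s)}{s^2},\qquad \T=\{t>0:\psi(t)=m\}.
$$
We shall see that $\T$ is finite, and that for each $t\in\T$ there are $r_t\in\N$ and $\kappa_t>0$ with
\begin{equation}\label{eq:order}
J(mt+x)-\frac1{2m}\sim\kappa_tx^{2r_t},\qquad x\to0.
\end{equation}
Here $r_t=1$ if and only if $\varphi''(t)<m$, that is, $\psi''(t)<0$. We then call $t$ \emph{non-degenerate}. Define
$$
A_t(u)=\sqrt{\frac8\pi}\;\frac{H^2(t)\,\Gamma(1+\frac1{2r_t})}{m^2t^3\sqrt{\varphi''(t)}\;\kappa_t^{1/(2r_t)}}\;u^{1-1/r_t},\qquad t\in\T.
$$
For non-degenerate $t$ this is the constant $H^2(t)/(\varphi(t)\sqrt{1-\varphi''(t)/m})$. Put $A_0=0$ if $m>1$. If $m=1$, fix $\eps_0>0$ smaller than all points of $\T$ and put
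$$
A_0(u)=\frac u{\sqrt{8\pi}}\int_0^{\eps_0}s\,e^{-u^2(J(s)-1/2)}\,ds.
$$
Let $A=A_0+\sum_{t\in\T}A_t$.

If $X$ is lattice, write $X\in b+h\Z$ with $h>0$ maximal. Call $t\in\T$ \emph{resonant} if $X$ is lattice, $t$ is non-degenerate, and
$$
\theta_t:=\frac{mt/2-b}h\quad\text{is rational.}
$$
In that case let $d$ be the denominator of $\theta_t$ in lowest terms, let $\gamma_t=\frac12\big(\frac1{\varphi''(t)}-\frac1m\big)$, and put
\begin{equation}\label{eq:Pi}
\Pi_t(x)=\sum_{\omega\in\frac{\pi d}{mth}\Z}\frac{e^{i\omega x}}{(1-2im\omega)\sqrt{1+i\omega/\gamma_t}},
\end{equation}
with the principal square root. This function turns out to be positive; it is continuous and periodic. For non-resonant $t$ put $\Pi_t=1$.

\begin{theorem}\label{th:class}
Assume \eqref{eq:basic} and \eqref{eq:sep}. Then
\begin{equation}\label{eq:eval}
\Lambda(u)\sim e^{-u^2/(2m)}\Big(A_0(u)+\sum_{t\in\T}A_t(u)\Pi_t(u^2)\Big).
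\end{equation}
If $a_n\to\infty$ solves $nA(\sqrt{a_n})=e^{a_n/(2m)}$, then $\M_n^2-a_n$ is tight. Consider the following conditions:
\begin{enumerate}
\item[(i)] some point of $\T$ is resonant;
\item[(ii)] all points of $\T$ are non-degenerate;
\item[(iii)] $m>1$, or one of the first six moments of $X$ is infinite or differs from the corresponding standard normal moment.
\end{enumerate}
If all three hold, then $\M_n$ has no limit law. Otherwise,
\begin{equation}\label{eq:gumbel}
\lim_{n\to\infty}\P[\M_n^2\le a_n+2m\tau]=\exp\{-e^{-\tau}\},\qquad\tau\in\R.
\end{equation}
\end{theorem}

\subsection{Tails of Gaussian type and heavier tails}

\begin{theorem}\label{th:tails}
Assume \eqref{eq:basic}, and let $X$ be unbounded from above.
\begin{enumerate}
\item[(a)] Suppose that for some $v\in(0,\infty)$ and all $y>0$ we have $\bar F(x+y/x)/\bar F(x)\to e^{-y/v}$ as $x\to\infty$. Then $m<\infty$, and \eqref{eq:gumbel} holds for a suitable sequence $a_n$.
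\item[(b)] Suppose that $-\log\bar F$ varies regularly with an index in $[0,2)$. Then $\Lambda\sim\bar F$.
\end{enumerate}
\end{theorem}

\subsection{Examples}
If $X$ is the standardization of an integer-valued variable $\xi$ of span $1$, then $\theta_t=\frac12(\E\xi+\E_t\xi)$ modulo $1$. Here $\E_t$ refers to the law tilted by $e^{tX-\varphi(t)}$.

\subsubsection{Bernoulli and binomial}
Let $\xi$ be Bernoulli with parameter $p<1/2$. The unique maximizer of $\psi$ is $t=2\sqrt{p(1-p)}\log\frac{1-p}p$. This point was found by Kearns and Saul \cite{KS}; for uniqueness see \cite{Schlemm}. The tilted law is Bernoulli with parameter $1-p$, so $\varphi''(t)=1<m$ and $\theta_t=1/2$. Thus $\M_n$ has no limit law. For the binomial law with $N$ trials, $\psi$ is replaced by $\psi(\cdot/\sqrt N)$ and $\theta_t=N/2$, with the same conclusion. So the conjecture of \cite{KW} is true for these laws.

\subsubsection{Lattice steps with a Gumbel limit}
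Add to the Bernoulli variable above an independent Bernoulli variable with a small parameter $\eps$. Call the sum $\xi$, and put $\Phi(x)=\log\E e^{x\xi}$. The function $(\Phi(x)-x\Phi'(0))/x^2$ is smooth in $(x,\eps)$, and it is $O(1/x)$ at infinity uniformly in $\eps$. For small $\eps$ it therefore has a unique maximizer $x$ on $[0,\infty)$, which is positive, non-degenerate and smooth in $\eps$. With $\theta=\theta_t$ we have
$$
\Phi(x)=\theta x,\qquad 2\theta=\Phi'(0)+\Phi'(x).
$$
Suppose that $d\theta/d\eps=0$ at $\eps=0$, where $e^x=(1-p)^2/p^2$. Differentiating both equations gives
$$
\Big(\frac12-p\Big)\frac{dx}{d\eps}=1-e^x,\qquad p(1-p)\frac{dx}{d\eps}=-1-e^x.
$$
Together these force $2p(1-p)=p^2+(1-p)^2$, which is false. Hence $\theta$ is irrational for all but countably many small $\eps>0$. The corresponding laws on $\{0,1,2\}$ belong to the logarithmic case and satisfy \eqref{eq:gumbel}. So the conjecture is false in general.

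\subsubsection{Heavy left tails}
If $X\le1$, then $\E e^{tX}\le\cosh t$ for $t\ge0$ by Bennett's lemma. Hence $\T=\varnothing$ and \eqref{eq:gumbel} holds, even if $X$ has no moment of order above $2$.

More generally, assume \eqref{eq:sep}, $\T=\varnothing$, and $t^2/2-\varphi(t)\sim\kappa t^q$ as $t\downarrow0$, with $\kappa>0$ and a real $q>2$. By \eqref{eq:dual} below, $J(s)-\frac12\sim\kappa s^{q-2}$. Evaluating $A_0$ gives
$$
\P\Big[\tfrac12\M_n^2\le\log\big(n\log^{\frac{q-6}{2q-4}}n\big)+\tau\Big]\to\exp\Big\{-\frac{\Gamma(\frac q{q-2})}{4\sqrt\pi\,(2\kappa)^{2/(q-2)}}\,e^{-\tau}\Big\}.
$$
For integer $q$, the constant is the integral of the intensity in \cite[Theorem 1.2]{KW}.

\subsubsection{Normal laws and their relatives}
For normal steps, \eqref{eq:LA} is a Riemann sum. It gives $\Lambda(u)\sim2u^2\bar F(u)\int_0^\infty H^2(s)s^{-3}ds$, in agreement with \cite{SV}. Theorem \ref{th:tails}(a) also covers the standardized half-normal, Rayleigh and chi laws, and all finite normal mixtures. For a mixture of two centered normal laws with different variances, $m$ is finite but is not attained, so none of the cases in \cite{KW} applies.

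\subsection{Remarks}
Theorem \ref{th:main} says that the alarm time $\min\{n:\M_n>u\}$, multiplied by $\Lambda(u)$, is always asymptotically standard exponential, even when $\M_n$ has no limit law. We give no rate of convergence. Outside the scope of Theorems \ref{th:class} and \ref{th:tails}, our criterion for a limit law remains in terms of $\Lambda$.

\section{Notation and strategy of the proof}
Extend the steps to all $k\in\Z$, keeping $S_k-S_{k-1}=X_k$. The \emph{interval} $(i,j)$ consists of the steps $X_{i+1},\ldots,X_j$ and has length $j-i$. Given a level $u$ and a length $l$, write
$$
s=s_l=\frac u{\sqrt l},\qquad p_l=\P[S_l>u\sqrt l],\qquad Y_{i,j}=S_j-S_i-u\sqrt{j-i}.
$$
The interval $(i,j)$ is \emph{high} if $Y_{i,j}>0$. Unspecified limits are taken as $u\to\infty$. We fix $\eta\in(0,1/10)$ and then a large number $K$. The symbol $C_0$ denotes absolute constants. The positive constants $C,c_1$ may depend on the law of $X$ and on fixed parameters, but not on $u,l,n$.

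Once we know that $0<\Lambda(u)\to0$, Theorem \ref{th:main} reduces to the implication
\begin{equation}\label{eq:goal}
n\Lambda(u)\to y\in(0,\infty)\quad\Longrightarrow\quad\P[\M_n\le u]\to e^{-y}.
\end{equation}
Indeed, the cases $y=0$ and $y=\infty$ then follow by monotonicity in $n$, and uniformity follows by passing to subsequences.

High intervals come in clumps. We mark one interval in each clump, compute the mean number of marks, and apply Poisson approximation. This scheme is classical \cite{Aldous,AGG}; see \cite{FS} for its use with scan statistics. The description of a clump by random walks attached to the two ends of an interval is taken from \cite{SV,KW}.

If $m<\infty$, we mark the local maxima of $Y$. Their probabilities are compared directly with $p_l$, on all scales at once, so we never need to know which lengths dominate. If $m=\infty$, only lengths $o(u^2)$ matter. We then show, by deleting small steps, that a typical minimal high interval consists almost entirely of large steps. This argument needs no asymptotic formula for $p_l$.

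\section{Results on large deviations and random walks}

\subsection{General tools}
If $\xi_1,\ldots,\xi_N\ge0$ are exchangeable, then their averages form a reverse martingale. Hence
\begin{equation}\label{eq:exch}
\P\Big[\max_{k\le N}\frac{\xi_1+\dots+\xi_k}k\ge a\Big]\le\frac{\E\xi_1}a,\qquad a>0.
\end{equation}

Let $(E_\alpha)$ be a finite family of events. Suppose that each $E_\alpha$ is independent of the family $(E_\beta)_{\beta\notin\mathcal N_\alpha}$, where $\alpha\in\mathcal N_\alpha$. By \cite[Theorem 1]{AGG},
\begin{equation}\label{eq:CS}
\Big|\P\Big[\bigcap_\alpha E_\alpha^c\Big]-e^{-\sum_\alpha\P[E_\alpha]}\Big|\le\sum_\alpha\sum_{\beta\in\mathcal N_\alpha}\P[E_\alpha]\P[E_\beta]+\sum_\alpha\sum_{\beta\in\mathcal N_\alpha\setminus\{\alpha\}}\P[E_\alpha\cap E_\beta].
\end{equation}

\begin{lemma}\label{lem:walk}
Let $V_k$ be a random walk with step variance $\sigma^2<\infty$ and with $R:=\sum_{k\ge1}\P[V_k\le0]<\infty$. Put $\nu=\inf\{k\ge1:V_k\le0\}$. Then
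$$
\P[\nu=\infty]=\exp\Big\{-\sum_{k\ge1}\frac1k\P[V_k\le0]\Big\}.
$$
For $N\ge1$,
$$
\P[\nu>N]\le\Big(1+\frac RN\Big)\P[\nu=\infty],\qquad \E\Big[\max_{k\le N}(V_k-\E V_k)^2\,\Big|\,\nu=\infty\Big]\le4\sigma^2(N+R).
$$
For $N\ge\max(1,R)$ and $a>0$,
$$
\P\big[\,|V_k-\E V_k|\ge ak\text{ for some }k>N\,\big|\,\nu=\infty\big]\le\frac{24\sigma^2}{a^2N}.
$$
\end{lemma}
\begin{proof}
Sparre Andersen's identity \cite[XII.7]{Feller} states that
$$
1-\E[z^\nu;\nu<\infty]=\exp\Big\{-\sum_{k\ge1}\frac{z^k}k\P[V_k\le0]\Big\},\qquad0\le z<1.
$$
Letting $z\uparrow1$ gives the first formula. Doing so after differentiation gives $\E[\nu;\nu<\infty]=R\,\P[\nu=\infty]$. Thus $\E\min(\nu,N)\le(N+R)\P[\nu=\infty]$. The next two bounds follow from Markov's inequality, and from Doob's inequality for the martingale $V_k-\E V_k$ stopped at $\nu$. For the last bound, apply Chebyshev's inequality on each range $2^jN<k\le2^{j+1}N$ and sum over $j\ge0$.
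\end{proof}

\subsection{Exponential tilting}
For the rest of this section let $m<\infty$. Under $\P_t$, the steps are independent with law $e^{tx-\varphi(t)}\P[X\in dx]$. Their mean is $\varphi'(t)$ and their variance is $\sigma_t^2=\varphi''(t)$. These quantities are continuous on $[0,\infty)$, and $\sigma_t>0$.

Fix $T<\infty$. Take $\Delta=h$ in the lattice case, and any fixed $\Delta>0$ otherwise. The local limit theorems of Gnedenko and Stone, in their form for triangular arrays \cite[Section 8.7]{Borovkov}, give
\begin{equation}\label{eq:LLT}
\sigma_t\sqrt{2\pi N}\;\P_t[y<S_N\le y+\Delta]=\Delta\exp\Big\{-\frac{(y-N\varphi'(t))^2}{2N\sigma_t^2}\Big\}+o(1)
\end{equation}
as $N\to\infty$, uniformly in $y\in\R$ and $t\in[0,T]$. The hypotheses are that $X^2$ is uniformly integrable under the laws $\P_t$, that $\inf_t\sigma_t>0$, and that $|\E_te^{ixX}|$ stays uniformly away from $1$ on compact subsets of $\R\setminus\{0\}$ (of $[-\pi/h,\pi/h]\setminus\{0\}$ in the lattice case). The first holds because $e^{tX-\varphi(t)}\le e^{TX_+}$. The other two hold by continuity and compactness.

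In the lattice case put
$$
g_t(x)=\frac{th\,e^{th\{x/h\}}}{e^{th}-1},
$$
where $\{\cdot\}$ denotes the fractional part. Otherwise put $g_t=1$ and $b=0$. The next lemma is a uniform version of the estimates of Bahadur and Ranga Rao \cite{BR} and Petrov \cite{Petrov}.

\begin{lemma}\label{lem:BR}
As $t\sqrt N\to\infty$ with $0<t\le T$, we have, uniformly in $y\in\R$,
$$
\P[S_N>y]=\frac{g_t(y-Nb)\,e^{N\varphi(t)-ty}}{t\sigma_t\sqrt{2\pi N}}\Big(\exp\Big\{-\frac{(y-N\varphi'(t))^2}{2N\sigma_t^2}\Big\}+o(1)\Big).
$$
\end{lemma}
\begin{proof}
The left side equals $e^{N\varphi(t)-ty}\,\E_t[e^{-t(S_N-y)};S_N>y]$. Cut $(y,\infty)$ into pieces of length $\Delta$ and apply \eqref{eq:LLT} to each. In the expectation, the errors add up to $o(1/(t\sqrt N))$. The Gaussian factor has Lipschitz constant $O(N^{-1/2})$, so replacing it by its value at $y$ costs $O(1/(t^2N))$. In the lattice case it remains to sum a geometric series. In the non-lattice case, the weight varies on each piece by a factor of at most $e^{T\Delta}$, and we let $\Delta\downarrow0$.
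\end{proof}

In particular, uniformly over all $l$ such that $s=\varphi'(t)$ for some $t\in(0,T]$,
\begin{equation}\label{eq:pl}
p_l\sim\frac{g_t(u\sqrt l-lb)}{t\sigma_t\sqrt{2\pi l}}\,e^{-u^2J(s)}.
\end{equation}
For such $s$ and $t$, and all $k\in\N$, we also have
\begin{equation}\label{eq:chern}
\P[S_k\ge sk/4]\le e^{-c_1s^2k},\qquad\P_t[S_k\le3sk/4]\le e^{-c_1s^2k}.
\end{equation}
To see this, apply Markov's inequality to $e^{\pm xS_k}$ with $x=s/(4\max_{[0,T]}\varphi'')$, noting that $x\le t$.

\subsection{The function $H$}
\begin{lemma}\label{lem:H}
The function $H$ is continuous with values in $(0,1]$, and $H(t)\sim t^2/2$ as $t\downarrow0$. If $X$ is unbounded from above, then $H(t)\to1$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Put $W_k=tS_k-k\varphi(t)$ and $\alpha_k=\E\min(1,e^{W_k})$. Then $\alpha_k\le\rho^k$, where $\rho=\E e^{W_1/2}<1$. This gives continuity and $1-\rho\le H\le1$. For every $x$, the Cauchy--Schwarz inequality yields $\rho\le\bar F(x)^{1/2}+\P_t[X\le x]^{1/2}$. So $\rho\to0$ as $t\to\infty$ in the unbounded case.

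Now let $t\downarrow0$. Then $\log\rho\sim-t^2/8$, and for $kt^2\le1$,
$$
1-\alpha_k\le\big(\E e^{2W_k}-1\big)^{1/2}\le Ct\sqrt k.
$$
If $kt^2\to x>0$, the central limit theorem gives $\alpha_k\to\P[4Z^2>x]$, where $Z$ is standard normal. By dominated convergence,
$$
\log\frac{1-e^{-t^2}}{H(t)}=\sum_{k\ge1}\frac{\alpha_k-e^{-kt^2}}k\to\int_0^\infty\frac{\P[4Z^2>x]-e^{-x}}x\,dx=\E\log(4Z^2)-\Gamma'(1)=\log2.
$$
\end{proof}

\section{Proof in the subgaussian case}\label{sec:sub}
Assume $m<\infty$. For weights $w_i\ge0$ and $x>0$, Chernoff's bound gives
\begin{equation}\label{eq:subg}
\P\Big[\sum w_iX_i>x\Big]\le\exp\Big\{-\frac{x^2}{2m\sum w_i^2}\Big\}.
\end{equation}
Let $\lambda_l=H^2(s/m)p_l$ be the $l$-th term of \eqref{eq:LA}.

\subsection{Non-optimal lengths}
For $s,t>0$ we have
\begin{equation}\label{eq:dual}
J(s)\ge\frac1{2m}+\frac{m-\psi(s/m)}{2m^2},\qquad J(\varphi'(t))\le\frac1{2\psi(t)}.
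\end{equation}
The first bound comes from the choice $t=s/m$ in the definition of $I$. For the second, take $s=\varphi'(t)$ and note that $I(s)=st-\psi(t)t^2/2\le s^2/(2\psi(t))$.

Since $p_l\le e^{-u^2J(s)}$, Lemma \ref{lem:H} gives
\begin{equation}\label{eq:term}
\lambda_l\le Cu^4l^{-2}e^{-u^2J(s)}\le Cu^4l^{-2}e^{-u^2/(2m)}.
\end{equation}
On the other hand, fix $t>0$ and keep only the term with $l=\lceil u^2/\varphi'(t)^2\rceil$. By \eqref{eq:pl} and \eqref{eq:dual}, $\liminf u^{-2}\log\Lambda(u)\ge-1/(2\psi(t))$. It follows that
$$
\Lambda(u)=e^{-u^2/(2m)+o(u^2)}.
$$
Define
$$
L=u^5\Big(1+\frac{e^{-u^2/(2m)}}{\Lambda(u)}\Big)=e^{o(u^2)},\qquad\zeta=\frac{\sqrt{\log L}}u\to0.
$$
Call a quantity \emph{negligible} if it is $O(L^{-a}e^{-u^2/(2m)})$ for every $a>0$, uniformly in the lengths involved. A negligible quantity remains $o(\Lambda)$ after multiplication by any fixed power of $L$.

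A length $l$ is \emph{short} if $s>K$. It is \emph{central} if $l\le L$, $s\le K$ and $\psi(s/m)\ge m-\zeta$. For every other $l\le L$, the probability $p_l$ is negligible, by \eqref{eq:dual} and because $\zeta u^2/\log L\to\infty$. Also, $\sum_{l>L}\lambda_l\le C\Lambda/u$ by \eqref{eq:term}. Hence
\begin{equation}\label{eq:relevant}
\Lambda\sim\sum_{l\text{ short or central}}\lambda_l.
\end{equation}

For central $l$, the point $s/m$ lies within $o(1)$ of the compact set $\{t\in[0,K]:\psi(t)=m\}$. On this set $\varphi'(t)=mt$, and the set contains $0$ only if $m=1$. So for large $u$ there is $t=t_l\in(0,K+1]$ with $\varphi'(t)=s$. Moreover, uniformly over central $l$,
\begin{equation}\label{eq:central}
t\sim s/m,\qquad\varphi(t)/t\sim s/2,\qquad H(t)\sim H(s/m).
\end{equation}

\begin{lemma}\label{lem:long}
The probability that $[0,n]$ contains a high interval longer than $L$ is at most $Cn\Lambda/u$.
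\end{lemma}
\begin{proof}
Let $x=2^jL\le n$ with $j\ge0$, and put $w=\lfloor x/u^2\rfloor$. Every interval with length in $(x,2x]$ arises from a base interval with endpoints in $w\Z$ by adding fewer than $w$ steps at each end. The base has length $l\in[x-2w,2x]$, and there are at most $Cnu^4/x$ bases.

Doob's inequality gives $\E\exp\{t\max_{0\le k\le w}S_k\}\le4e^{w\varphi(t)}$. By Chernoff's bound, some extension of a given base is high with probability at most
$$
16\exp\Big\{-\frac{u^2l}{2m(l+2w)}\Big\}\le Ce^{-u^2/(2m)}.
$$
Summation over the bases and over $j$ gives $Cnu^4e^{-u^2/(2m)}/L\le Cn\Lambda/u$.
\end{proof}

\subsection{Local probability}
For an interval $(i,j)$ of length $l$, put $B=\lfloor\eta l\rfloor$. Its \emph{neighbors} are the intervals $(i',j')\ne(i,j)$ with $|i'-i|\le B$ and $|j'-j|\le B$. A high interval is a \emph{weak peak} if its value of $Y$ is at least that of each neighbor. It is a \emph{peak} if all these inequalities are strict. Let $Q_l^+$ and $Q_l$ be the probabilities that $(0,l)$ is a weak peak and a peak, respectively.

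To the interval $(0,l)$ we attach two \emph{inner} walks, $S_k$ and $S_l-S_{l-k}$, and two \emph{outer} walks, $S_0-S_{-k}$ and $S_{l+k}-S_l$. For $1\le k\le B$, the four walks use disjoint sets of steps. Put $c=s/2$. Since the square root is strictly concave, every weak peak satisfies
\begin{equation}\label{eq:nec}
\text{outer walks}<ck,\qquad\text{inner walks}>ck\qquad(1\le k\le B).
\end{equation}
Next, $\sqrt{1+x}\ge1+x/2-x^2/2$ for $x\ge-1$. Thus for $|k_1|,|k_2|\le B$,
$$
u\sqrt{l+k_1+k_2}-u\sqrt l\ge ck_1(1-2k_1/l)+ck_2(1-2k_2/l).
$$
So a high interval is a peak whenever
\begin{equation}\label{eq:suf}
\text{outer walks}<ck(1-2k/l),\qquad\text{inner walks}>ck(1+2k/l)\qquad(1\le k\le B).
\end{equation}
For a given $k\le B$, these inequalities hold if the outer walks are below $sk/4$ and the inner walks are above $3sk/4$.

\begin{lemma}\label{lem:short}
Let $K$ be sufficiently large. For short $l$ put
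$$
G=\Big\{S_l>sl,\ \sum_{i=1}^l(X_i)_+^2\le(1+\eta^2)u^2\Big\}.
$$
Then $p_l-\P[G]$ is negligible, and
$$
\E[|X_1-s|;G]\le2\eta s\,\P[G],\qquad Q_l\ge(1-18\eta)\P[G],\qquad Q_l^+\le p_l\le(1+\eta)\lambda_l.
$$
\end{lemma}
\begin{proof}
If $X$ is bounded from above, then $p_l=0$ for large $K$ and there is nothing to prove. Otherwise the last assertion follows from Lemma \ref{lem:H}.

Put $m'=m(1+\eta^2/2)$. By \eqref{eq:subg}, $C_1:=\E e^{X_+^2/(2m')}$ is finite. Since $l<u^2/K^2$,
$$
p_l-\P[G]\le C_1^{u^2/K^2}e^{-(1+\eta^2)u^2/(2m')},
$$
which is negligible for large $K$.

The function $f(x)=x_+^2-2sx+s^2$ satisfies $|x-s|\le\eta s+f(x)/(\eta s)$ for all real $x$. On $G$ we have $\sum f(X_i)\le\eta^2s^2l$, and hence $\sum|X_i-s|\le2\eta sl$. Given $G$, the steps $X_1,\ldots,X_l$ are exchangeable. This proves the bound on the expectation.

By \eqref{eq:exch}, each inner walk fails to stay above $3sk/4$ with conditional probability at most $8\eta$. Each outer walk is independent of $G$ and fails to stay below $sk/4$ with probability at most $4/K\le\eta$. Now use \eqref{eq:suf}.
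\end{proof}

For central $l$ put $\delta=u^{-3/2}$ and
$$
d_k=(\P+\P_t)\big[\,|S_k-ck|\le\delta ck\,\big],\qquad D_l=\sum_{k\ge1}\frac{d_k}k.
$$
The quantity $D_l$ measures near ties between neighboring intervals.

\begin{lemma}\label{lem:centralpeak}
For large $u$ and all central $l$,
$$
(1-C_0\eta-2D_l)\lambda_l\le Q_l\le Q_l^+\le(1+C_0\eta)\lambda_l.
$$
\end{lemma}
\begin{proof}
All estimates below are uniform in $l$. Condition on $(0,l)$ being high. The outer walks keep their law and are independent of the inner ones. Let $\Sigma$ be the sum of the $2B$ steps of the inner walks, and put $N=l-2B$. The conditional law of these steps has the following density with respect to their law under $\P_t$:
\begin{equation}\label{eq:density}
e^{2B\varphi(t)-t\Sigma}\,\frac{\P[S_N>y]\big|_{y=sl-\Sigma}}{p_l}=\sqrt{\frac lN}\,\exp\Big\{-\frac{(\Sigma-2Bs)^2}{2N\sigma_t^2}\Big\}+o(1).
\end{equation}
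Here we used Lemma \ref{lem:BR} twice. In the lattice case the factors $g_t$ cancel, because $\Sigma\in2Bb+h\Z$.

We shall apply Lemma \ref{lem:walk} to $c'k-S_k$ under $\P$ and to $S_k-c'k$ under $\P_t$, for several $c'\in[s/4,3s/4]$. By \eqref{eq:chern}, $R\le C/s^2$ in every case. Since $ls^2=u^2$, we have $R=o(\delta l)$ and $R=o(B)$.

\emph{Upper bound.} The density \eqref{eq:density} is at most $1+2\eta+o(1)$. By \eqref{eq:nec} and Lemma \ref{lem:walk},
$$
\frac{Q_l^+}{p_l}\le(1+2\eta+o(1))\exp\Big\{-2\sum_{k\ge1}\frac{\P[S_k\ge ck]+\P_t[S_k\le ck]}k\Big\}.
$$
Each numerator is at least $\alpha_k=\E\min(1,e^{W_k})$. So the exponential is at most $H^2(t)$, and \eqref{eq:central} applies.

\emph{Lower bound.} Take four independent infinite walks, the outer ones with law $\P$ and the inner ones with law $\P_t$. Let $E$ be the event that, for all $k\ge1$, the outer walks are below $(1-\delta)ck$ and the inner walks are above $(1+\delta)ck$. Its probability is $\exp\{-2\sum_k\beta_k/k\}$, where
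$$
\beta_k=\P[S_k\ge(1-\delta)ck]+\P_t[S_k\le(1+\delta)ck].
$$
On $E$, the inequalities \eqref{eq:suf} hold for $k\le\delta l/2$. For larger $k$ they can fail only if some walk deviates from its mean by at least $sk/4$. By Lemma \ref{lem:walk}, this has conditional probability $O(1/(\delta ls^2))=o(1)$. The same lemma gives
$$
\E\Big[\frac{(\Sigma-2Bs)^2}{2N\sigma_t^2}\,\Big|\,E\Big]\le\frac{8(B+R)}N\le10\eta+o(1).
$$
Using $e^{-x}\ge1-x$ in \eqref{eq:density}, we obtain
\begin{equation}\label{eq:lower}
\frac{Q_l}{p_l}\ge(1-10\eta-o(1))\,H^2(t)\exp\Big\{-2\sum_{k\ge1}\frac{\beta_k-\alpha_k}k\Big\}.
\end{equation}

Put $\bar c=\varphi(t)/t$. Then $W_k=t(S_k-\bar ck)$ and $\alpha_k=\P[S_k>\bar ck]+\P_t[S_k\le\bar ck]$. Let $F_k$ be the event that $S_k/k$ lies in the closed segment between $c$ and $\bar c$. By \eqref{eq:central}, $|c-\bar c|=o(s)$. From $|e^w-1|\le|w|(1+e^w)$ and \eqref{eq:chern} we get
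$$
\beta_k-\alpha_k\le d_k+\E[|e^{W_k}-1|;F_k]\le d_k+2kt|c-\bar c|\,e^{-c_1s^2k}.
$$
So the sum in \eqref{eq:lower} is at most $D_l+Ct|c-\bar c|/s^2=D_l+o(1)$. This proves the lower bound.
\end{proof}

If $X$ has atoms, $D_l$ need not be small for every $l$. It is, however, small on average.

\begin{lemma}\label{lem:ties}
We have $\sum_{l\text{ central}}\lambda_lD_l=o(\Lambda)$.
\end{lemma}
\begin{proof}
Fix $k_0\in\N$ and $s_0>0$. By \eqref{eq:LLT}, $d_k\le C(1+\delta sk)/\sqrt k$. By \eqref{eq:chern}, $d_k\le2e^{-c_1s^2k}$. Use the first bound for $k\le1/(\delta s^2)$ and the second for larger $k$. This gives
$$
\sum_{k>k_0}\frac{d_k}k\le C(k_0^{-1/2}+\delta^{1/2}),
$$
with $C$ independent of $k_0$ and $s_0$.

For $k\le k_0$ we have $d_k\le C(k_0)\P[|S_k-ck|\le\delta ck]$. If $s<s_0$, this is at most $C(k_0)\P[0<S_k\le s_0k]$, which tends to $0$ with $s_0$.

Now consider the central lengths with $s\ge s_0$. A given value of $S_k$ satisfies $|S_k-ks_l/2|\le\delta ks_l/2$ for at most $1+C\delta u^2$ of them. So the sum of $d_k$ over these lengths is $O(\sqrt u)$.

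We claim that $\lambda_l\le C\Lambda/u$ for each such length. The function $f(x)=xI(u/\sqrt x)$ has $f''=O(u^{-2})$ on $[l-u,l+u]$. Hence $f\le f(l)+C$ on at least one half of this segment. By \eqref{eq:pl}, at least $\lfloor u\rfloor$ terms of \eqref{eq:LA} are no smaller than $\lambda_l/C$, which proves the claim.

The terms with $k\le k_0$ and $s\ge s_0$ therefore contribute $O(\Lambda/\sqrt u)$. Let $u\to\infty$, then $s_0\downarrow0$, and then $k_0\to\infty$.
\end{proof}

Combining \eqref{eq:relevant} with the last three lemmas, we get for large $u$
\begin{equation}\label{eq:mean}
(1-C_0\eta)\Lambda\le\sum_{l\le L}Q_l\le\sum_{l\le L}Q_l^+\le(1+C_0\eta)\Lambda.
\end{equation}

\subsection{Estimating the double sum}
\begin{lemma}\label{lem:pair}
The probability that two given distinct intervals are both peaks is negligible.
\end{lemma}
\begin{proof}
Let the lengths be $l$ and $l'$. Suppose that the intervals share $k$ steps, and put $\varrho=k/\sqrt{ll'}$. If each is a neighbor of the other, they cannot both be peaks. So suppose that the second is not a neighbor of the first. Then $l-k>\eta l$ or $l'-k>\eta l$. In both cases $\varrho^2\le1/(1+\eta)$.

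If both intervals are high, their standardized sums add up to more than $2u$. By \eqref{eq:subg}, this has probability at most $\exp\{-u^2/(m(1+\varrho))\}$, which is negligible.
\end{proof}

\subsection{Global probability}
Let $n\Lambda\to y\in(0,\infty)$. Let $\mathcal P$ be the number of peaks in $[0,n]$ with length at most $L$. If $\mathcal P\ge1$, then $\M_n>u$.

Conversely, suppose that $\M_n>u$ and $\mathcal P=0$. Take an interval that maximizes $Y$ in $[0,n]$. It is high, and there are three possibilities: it is longer than $L$; it is not longer than $L$ and has an endpoint within distance $L$ of $\{0,n\}$; or it is a weak peak of length at most $L$ but not a peak. By Lemma \ref{lem:long} and \eqref{eq:mean},
$$
0\le\P[\mathcal P=0]-\P[\M_n\le u]\le Cn\Lambda/u+CL^2e^{-u^2/(2m)}+C_0\eta n\Lambda.
$$
Since $L=o(n)$, \eqref{eq:mean} also gives $|\E\mathcal P-y|\le C_0\eta y+o(1)$.

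Apply \eqref{eq:CS}, treating two intervals as dependent when their left endpoints are within distance $3L$. The first sum is at most $CnL\Lambda^2\to0$. The second has at most $CnL^3$ terms, so it tends to $0$ by Lemma \ref{lem:pair}. Thus $\limsup|\P[\M_n\le u]-e^{-y}|\le C_0\eta y$. Letting $\eta\downarrow0$ proves \eqref{eq:goal} for $m<\infty$.

\section{Proof in the non-subgaussian case}\label{sec:heavy}
Assume $m=\infty$. Call an interval \emph{admissible} if it is high and has length $1$, or if it has length $l\ge2$ and its steps satisfy the three conditions in \eqref{eq:LB}. Let $q_l$ be the probability that $(0,l)$ is admissible, so that $\Lambda=\sum_{l\le u^2}q_l$.

A high interval with no high proper subinterval is admissible, because its end steps exceed $u(\sqrt l-\sqrt{l-1})>s/2$. Hence $\M_n>u$ if and only if $[0,n]$ contains an admissible interval. For $l\ge2$ put
$$
\bar E_l=\Big\{S_l>u\sqrt l,\ \max_{i\le l}X_i\le u\Big\},\qquad\bar p_l=\P[\bar E_l]\ge q_l.
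$$
As before, $l$ is short if $s>K$.

\subsection{Non-optimal lengths}
\begin{lemma}\label{lem:heavylong}
We have $\Lambda=o(u^{-2})$. For fixed $K$ and large $u$, we have $\Lambda>0$, and $\bar p_l\le\Lambda^3$ for every $l$ that is not short.
\end{lemma}
\begin{proof}
The variables $\min(X_i,u)$ have mean at most $0$ and second moment at most $1$. Bennett's inequality therefore gives $\bar p_l\le(e\sqrt l/u^2)^{\sqrt l}$. This is $O(u^{-2\sqrt2})$ for $2\le l\le25$, and at most $(e/u)^5$ for $25<l\le u^2$. Since $\bar F(u)=o(u^{-2})$, the first claim follows.

Write $\Lambda=e^{-\eps u^2}$ with $\eps=\eps(u)\in(0,\infty]$. For $2\le x<u$ put $l=\lceil u^2/x^2\rceil$, so that $2\le l\le2u^2/x^2\le u^2$. If $X_1,\ldots,X_l$ all exceed $x$, then either $(0,l)$ is admissible or one of them exceeds $u$. As $\bar F(x)\le1/4$, we get
$$
\bar F(x)^l\le q_l+l\bar F(x)^{l-1}\bar F(u)\le\Lambda.
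$$
Hence
\begin{equation}\label{eq:self}
\bar F(x)\le e^{-\eps x^2/2},\qquad2\le x<u.
\end{equation}
Because $m=\infty$, this forces $\eps\to0$. In particular, $\Lambda>0$ for large $u$.

Let $s\le K$, and put $t=4\eps s$ and $x_0=\eps^{-3/4}$. For large $u$ we have $e^{tx_+}\le2$ when $x\le x_0$, and $x^2e^{tx}\le e^{\eps x^2/4}$ when $x>x_0$. By \eqref{eq:self}, $\E[e^{\eps X^2/4};x_0<X\le u]\le2$. Since $\E[X;X\le u]\le0$, it follows that
$$
\E[e^{tX};X\le u]\le1+\frac{t^2}2\,\E[X^2e^{tX_+};X\le u]\le e^{2t^2}.
$$
Therefore $\bar p_l\le e^{l(2t^2-ts)}=e^{(32\eps^2-4\eps)u^2}\le\Lambda^3$.
\end{proof}

\subsection{Local probability}
On $\bar E_l$, arrange the steps as $x_1\ge\dots\ge x_l$. Let $k$ be the least index with $x_1+\dots+x_k>u\sqrt k$. We call these $k$ steps the \emph{core}, and we put $r=l-k$. Then $k\ge2$, and the minimality of $k$ gives
\begin{equation}\label{eq:core}
\frac s2<u(\sqrt k-\sqrt{k-1})<x_k\le\frac u{\sqrt{k-1}},\qquad x_1+\dots+x_k\le\frac{uk}{\sqrt{k-1}}\le u\sqrt{k+2}.
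\end{equation}
Put $E_l=\bar E_l\cap\{r\le\max(2,\eta l)\}$. On $E_l$ we have $l\le2k$. Let $\bar P=\sum\bar p_l$. Here and in the next lemma, sums run over the short lengths $l\ge2$.

\begin{lemma}\label{lem:core}
If $K$ is sufficiently large, then $\sum\P[\bar E_l\setminus E_l]\le\eta\bar P$ and $\bar P\le7\Lambda$.
\end{lemma}
\begin{proof}
Fix $k\ge2$ and $r>\max(2,\eta l)$, where $l=k+r$ is short. By \eqref{eq:core}, the $r$ steps outside the core are at most $w:=u/\sqrt{k-1}$. Their sum exceeds
$$
u(\sqrt l-\sqrt{k+2})\ge(r-2)s/2\ge rs/6=:x.
$$
By Chernoff's bound, a sum of independent $[0,w]$-valued variables with total mean $\mu$ exceeds $x$ with probability at most $(e\mu/x)^{x/w}$. We apply this to $r$ copies of $X\mathbf 1_{\{0<X\le w\}}$. Here $\mu\le r$ and
$$
\frac xw=\frac r6\sqrt{\frac{k-1}l}\ge\frac{\sqrt{\eta kr}}9.
$$
Since $\log(1+z)\le\sqrt z$, the number of possible positions of the core satisfies
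$$
\binom lk\le(1+r/k)^k(1+k/r)^r\le e^{2\sqrt{kr}}.
$$
The core itself satisfies the conditions of $\bar E_k$. So the probability that $\bar E_l$ occurs with these values of $k$ and $r$ is at most
$$
\bar p_k\,\beta^{\sqrt{kr}},\qquad\text{where }\beta=e^2(6e/K)^{\sqrt\eta/9}.
$$
Choose $K$ so large that $\sum_{r\ge1}\beta^{\sqrt r}\le\eta$. As $k$ is also short, summation over $k$ and $r$ proves the first claim.

On $E_l$, at least $k\ge\max(2,l/2)$ steps exceed $s/2$. Given the ordered steps, both end steps do so with probability at least $k(k-1)/(l(l-1))\ge1/6$. Hence $\P[E_l]\le6q_l$, and so $(1-\eta)\bar P\le6\Lambda$.
\end{proof}

Call a step \emph{large} if it exceeds $K/2$. An admissible interval of short length $l$ is \emph{isolated} if the following two conditions hold.
\begin{enumerate}
\item[(I)] For each $1\le j\le l$, at least $j/3$ of its first $j$ steps are large, and the same holds for its last $j$ steps.
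\item[(O)] For each $1\le j\le u^2$, fewer than $j/3$ of the $j$ steps just before it are large, and the same holds for the $j$ steps just after it.
\end{enumerate}

\begin{lemma}\label{lem:iso}
Distinct isolated intervals have no step in common. If $K$ is sufficiently large, then
$$
\sum_{l\text{ short}}\P[(0,l)\text{ is admissible but not isolated}]\le C_0\eta\Lambda.
$$
\end{lemma}
\begin{proof}
If two distinct intervals overlap, then one of them protrudes beyond an end of the other. The protruding part cannot satisfy both (I) for the former interval and (O) for the latter.

Condition (O) is independent of admissibility. By \eqref{eq:exch}, it fails with probability at most $6\bar F(K/2)\le\eta$.

In an admissible interval, the end steps and the core steps are large. So (I) holds if $l=1$ or $r\le2$. The event $\bar E_l\cap\{r\le\eta l\}$ is symmetric in the steps, and on it the proportion of steps that are not large is at most $\eta$. Given this event, (I) fails with probability at most $3\eta$, by \eqref{eq:exch}. By Lemma \ref{lem:core}, the failures of (I) contribute at most $4\eta\bar P\le28\eta\Lambda$ in total.
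\end{proof}

\subsection{Global probability}
Let $n\Lambda\to y\in(0,\infty)$. Then $u^2=o(n)$. Let $\mathcal P$ be the number of isolated intervals in $[0,n]$. By Lemmas \ref{lem:heavylong} and \ref{lem:iso},
$$
0\le\P[\mathcal P=0]-\P[\M_n\le u]\le n^2\Lambda^3+C_0\eta n\Lambda,\qquad|\E\mathcal P-y|\le C_0\eta y+o(1).
$$
Apply \eqref{eq:CS}, treating two intervals as dependent when their left endpoints are within distance $3u^2$. Two distinct intervals of lengths $l$ and $l'$ are both isolated with probability at most $q_lq_{l'}$, since they must be disjoint and admissible. Both sums in \eqref{eq:CS} are therefore at most $Cnu^2\Lambda^2\to0$. Letting $\eta\downarrow0$ gives \eqref{eq:goal}. This completes the proof of Theorem \ref{th:main}.

\section{Proofs of the limit laws}

\subsection{Proof of Corollary \ref{cor}}
Arbitrarily long runs of steps above a fixed positive number occur, so $\M_n\to\infty$ almost surely. Hence
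$$
N(u)=\min\{n:\P[\M_n\le u]<1/e\}
$$
is finite. It is non-decreasing and right-continuous in $u$, and $N(u)\Lambda(u)\to1$ by Theorem \ref{th:main}. Put $F_0(u)=e^{-1/N(u)}$ for $u\ge0$, and $F_0(u)=0$ for $u<0$.

On each half-line $u\le u_0$, both $\P[\M_n\le u]$ and $F_0^n(u)$ tend to $0$ uniformly. If $u_0$ is large, their difference is uniformly small for $u>u_0$, by Theorem \ref{th:main}. Thus $F_0$ is a phantom distribution function, a device going back to O'Brien \cite{OBrien}. The remaining claims are the classical criteria for domains of attraction \cite[Chapter 1]{dHF}, applied to $F_0$, whose right endpoint is infinite.

\subsection{Proof of Theorem \ref{th:class}}

\emph{Step 1: the maximizers.} As $t\downarrow0$, the expression
$$
t^{-j}\Big(e^{tX}-\sum_{i<j}\frac{(tX)^i}{i!}\Big)=\frac{X^j}{(j-1)!}\int_0^1(1-x)^{j-1}e^{xtX}dx
$$
tends monotonically to $X^j/j!$. Since $X_+$ has all exponential moments, its mean tends to $\E X^j/j!$, which may be infinite. Induction on $j$ shows that, for each $k$, the following statements are equivalent:
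\begin{itemize}
\item the first $k$ moments of $X$ are finite and standard normal;
\item $\varphi(t)=t^2/2+o(t^k)$ as $t\downarrow0$;
\item this expansion holds along some sequence $t\downarrow0$.
\end{itemize}

By \eqref{eq:sep} and analyticity, $\T$ is bounded and has no positive accumulation point. If $\T$ accumulated at $0$, then $m=1$ and all moments of $X$ would be normal. Then $X$ would be normal, contrary to \eqref{eq:sep}. So $\T$ is finite.

By \eqref{eq:dual}, the positive zeros of $J-1/(2m)$ are exactly the points of $m\T$. Near these points $J$ is analytic, which gives \eqref{eq:order}. Since $I''(mt)=1/\varphi''(t)$, we have $r_t=1$ exactly when $\varphi''(t)<m$, and in that case $\kappa_tm^2t^2=\gamma_t$.

By \eqref{eq:sep}, \eqref{eq:dual} and \eqref{eq:term}, we may restrict \eqref{eq:LA} to those $l$ for which $s_l$ is near a point of $m\T$, or near $0$ if $m=1$. We let these neighborhoods shrink sufficiently slowly as $u\to\infty$.

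\medskip
\emph{Step 2: the contribution of $0$.} Let $m=1$. As $s\to0$, Lemma \ref{lem:H} and \eqref{eq:pl} give
$$
\lambda_l\sim\frac{s^4}{4u\sqrt{2\pi}}\,e^{-u^2J(s)}.
$$
The derivative of $lI(u/\sqrt l)$ with respect to $l$ is $I(s)-sI'(s)/2$, which tends to $0$. So the sum may be replaced by an integral. Since $|dl|=2u^2s^{-3}ds$, the contribution is $(1+o(1))A_0(u)e^{-u^2/2}$.

The integral defining $A_0$ concentrates at $0$, where $J\to1/2$. Therefore $A_0(\sqrt{u^2+x})\sim A_0(u)$ for each fixed $x$.

If the first six moments of $X$ are normal, then Step 1 and \eqref{eq:dual} give $J(s)-1/2=o(s^4)$, so that $A_0\to\infty$. Otherwise they give $J(s)-1/2\ge c_1s^4$ near $0$, so that $A_0$ is bounded.

\medskip
\emph{Step 3: the contribution of $t\in\T$.} In this step $s$ denotes the fixed number $mt$, and we drop the subscript $t$ from $r,\kappa,\gamma,\theta$. Put
$$
z_l=u-s\sqrt l,\qquad v_l=su^{1/r-1}z_l.
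$$
In the neighborhood under consideration, the points $v_l$ form a grid of mesh $(1+o(1))s^3u^{1/r-2}/2$. Also,
$$
u^2\Big(J(s_l)-\frac1{2m}\Big)=(\kappa+o(1))v_l^{2r}.
$$
Let $\ell$ be a random length from this neighborhood, with probabilities proportional to $e^{-u^2J(s_l)}$. By \eqref{eq:pl} and the convergence of Riemann sums, the contribution to $\Lambda$ is
$$
A_t(u)e^{-u^2/(2m)}\big(\E g_t(u\sqrt\ell-\ell b)+o(1)\big).
$$
This finishes the step for non-lattice $X$.

Let $X$ be lattice. Let $v$ have density proportional to $e^{-\kappa v^{2r}}$, and put $z=u^{1-1/r}v/s$. The histogram of $v_\ell$ converges in $L^1$ to the density of $v$. Hence the laws of $\ell$ and $\ell+1$ are $o(1)$ apart in total variation. Moreover, $\ell$ and $v$ can be coupled so that $|z_\ell-z|\le C/u$ with probability tending to $1$. Since $z/u\to0$, both $z_\ell^2-z^2$ and $z_{\ell+1}^2-z_\ell^2$ tend to $0$ in probability.

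We have the exact identity
$$
u\sqrt l-lb=lh\theta+\frac{u^2-z_l^2}{2s}.
$$
For an integer $k\ne0$, put $\omega=\pi k/(sh)$. Then
$$
f_k:=\E e^{2\pi ik(u\sqrt\ell-\ell b)/h}=e^{i\omega u^2}\,\E\big[e^{2\pi ik\theta\ell}e^{-i\omega z_\ell^2}\big].
$$
Replacing $\ell$ by $\ell+1$ gives $f_k=e^{2\pi ik\theta}f_k+o(1)$. So $f_k\to0$ unless $k\theta\in\Z$. If $k\theta\in\Z$, then $f_k=e^{i\omega u^2}\E e^{-i\omega z^2}+o(1)$. For $r\ge2$ this tends to $0$ by the Riemann--Lebesgue lemma. Thus, if $t$ is not resonant, $u\sqrt\ell-\ell b$ is asymptotically uniform modulo $h$, and the mean of $g_t$ tends to $1$.

Now let $t$ be resonant. Then $z$ is centered normal with variance $1/(2\gamma)$. Let $j$ be uniform on $\{1,\ldots,d\}$ and independent of $z$. Up to $o(1)$, the numbers $f_k$ are the Fourier coefficients of the law of $hj/d+(u^2-z^2)/(2s)$ modulo $h$. These laws are rotations of a single law without atoms, and $g_t$ is bounded with one jump per period. Passing to subsequences along which the rotation converges, we obtain
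$$
\E g_t(u\sqrt\ell-\ell b)=\E g_t\Big(\frac{hj}d+\frac{u^2-z^2}{2s}\Big)+o(1).
$$
The mean on the right is a positive continuous function of $u^2$. The $k$-th Fourier coefficient of $g_t$ is $th/(th-2\pi ik)=(1-2im\omega)^{-1}$, and $\E e^{-i\omega z^2}=(1+i\omega/\gamma)^{-1/2}$. So this mean equals the absolutely convergent series $\Pi_t(u^2)$ in \eqref{eq:Pi}. This proves \eqref{eq:eval}.

\medskip
\emph{Step 4: convergence or oscillation.} We have $A(\sqrt{u^2+x})\sim A(u)$ for each fixed $x$. Each $\Pi_t$ lies between two positive constants, and $\P[\M_n<0]\to0$. Theorem \ref{th:main} and \eqref{eq:eval} therefore give tightness.

If (i) fails, then all $\Pi_t$ equal $1$. If (ii) or (iii) fails, then $A\to\infty$, while the resonant terms stay bounded. In each case $\Lambda(u)\sim A(u)e^{-u^2/(2m)}$, and \eqref{eq:gumbel} follows.

Suppose now that (i)--(iii) hold. Then $A_0$ is bounded and the $A_t$, $t\in\T$, are constants. Put $\Pi=\sum_{t\in\T}A_t\Pi_t$. Its coefficient at a frequency $\omega\ne0$ is $(1-2im\omega)^{-1}$ times a sum of terms $A_t(1+i\omega/\gamma_t)^{-1/2}$. All these terms have positive real part, so they cannot cancel. By (i), $\Pi$ is not constant.

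By Dirichlet's approximation theorem, there are $x_k\to\infty$ with $\Pi(x_k+\cdot)\to\Pi$ uniformly. We may assume that $A_0(\sqrt{x_k})\to a\ge0$. Put $n_k=\lfloor e^{x_k/(2m)}\rfloor$. By Theorem \ref{th:main}, $2\sqrt{x_k}(\M_{n_k}-\sqrt{x_k})$ converges weakly to the law with distribution function
$$
\exp\{-e^{-x/(2m)}(a+\Pi(x))\},\qquad x\in\R.
$$
Suppose that $\M_n$ had a limit law. By Corollary \ref{cor} and the convergence of types theorem, the displayed function would be of Gumbel or Fr\'echet type. It is positive everywhere, so it would be of Gumbel type. Then $a+\Pi$ would be an exponential function bounded on $\R$, hence a constant. This contradiction completes the proof.

\subsection{Proof of Theorem \ref{th:tails}}

\emph{Part (a).} By monotonicity, the hypothesis holds locally uniformly in $y$. It implies that $X$ is non-lattice and that $\log\bar F(x)\sim-x^2/(2v)$. By Laplace's method, $\psi(t)\to v$ as $t\to\infty$. So $v\le m<\infty$. If $v<m$, Theorem \ref{th:class} applies.

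Let $v=m$. Fix $x>0$ and put $u'=\sqrt{u^2+x}$. By Corollary \ref{cor}, it suffices to prove
\begin{equation}\label{eq:ratio}
\Lambda(u')/\Lambda(u)\to e^{-x/(2m)}.
\end{equation}
We classify the lengths at level $u$, as in Section \ref{sec:sub}. By Lemma \ref{lem:H}, the factors $H^2$ at the two levels are asymptotically equal, uniformly in $l$. Also, $p_l(u')\le p_l(u)$. By \eqref{eq:relevant}, only short and central lengths matter.

Note that $w:=(u'-u)\sqrt l\sim x/(2s)$. For central $l$, \eqref{eq:pl} and \eqref{eq:central} give $p_l(u')/p_l(u)=e^{-tw+o(1)}\to e^{-x/(2m)}$ uniformly.

For short $l$ put $V=sl-S_{l-1}$. Then
$$
p_l(u')=\E\Big[\frac{\bar F(V+w)}{\bar F(V)};\,X_l>V\Big].
$$
By Lemma \ref{lem:short}, $\P[X_l>V,\ |X_l-s|\ge\sqrt\eta\,s]$ is at most $2\sqrt\eta\,p_l$ plus a negligible term. For large $K$ we also have
$$
\P[X_l>(1-\sqrt\eta)s,\ V<(1-2\sqrt\eta)s]\le\frac{\bar F((1-\sqrt\eta)s)}{\bar F((1-2\sqrt\eta)s)}\,p_l\le\eta p_l.
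$$
On the rest of the event $\{X_l>V\}$ we have $|V/s-1|\le2\sqrt\eta$. There, for large $K$ and $u$, the ratio $\bar F(V+w)/\bar F(V)$ is within $C_0(1+x)\sqrt\eta$ of $e^{-x/(2m)}$. Summing over $l$ and letting $\eta\downarrow0$ proves \eqref{eq:ratio}.

\medskip
\emph{Part (b).} Here $m=\infty$, and we use the notation of Section \ref{sec:heavy}. Put $\chi=-\log\bar F$. Choose $\gamma\in(1,2)$ larger than the index of $\chi$, and then $\eps\in(0,1)$ such that $\mu:=(1-\eps)^22^{1-\gamma/2}>1$. For large $K$, Potter's bound gives
$$
\chi(x)\ge(1-\eps)(x/u)^\gamma\chi(u),\qquad K/2\le x\le u.
$$
By Jensen's inequality, every core $x_1,\ldots,x_k$ of a short interval therefore satisfies
$$
(1-\eps)\sum_{i\le k}\chi(x_i)\ge(1-\eps)^2k^{1-\gamma/2}\chi(u)\ge\mu\chi(u).
$$
For large $x$ we have $\chi(x)\le(1+\eps)\chi(x-1)$, and so $e^{(1-\eps)\chi(x)}\le\P[X\ge x]^{\eps^2-1}$. The right side is integrable with respect to the law of $X$. We may thus take $K$ so large that $\E[e^{(1-\eps)\chi(X)};X>K/2]\le1/8$.

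By Lemma \ref{lem:core}, the bound $l\le2k$ on $E_l$, and Markov's inequality,
$$
(1-\eta)\bar P\le\sum_l\P[E_l]\le\sum_{k\ge2}\ \sum_{l=k}^{2k}\binom lk8^{-k}e^{-\mu\chi(u)}\le C_0\bar F(u)^\mu.
$$
By Lemma \ref{lem:heavylong}, $0\le\Lambda(u)-\bar F(u)\le\bar P+u^2\Lambda^3=o(\Lambda)$. This proves (b).

\end{document}
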